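\documentclass[paper=a4,DIV13]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\NO}{\mathcal{N}_\Omega}
\newcommand{\Om}{\Omega}
\newcommand{\U}{\mathfrak{u}}
\newcommand{\F}{\mathfrak{f}}
\newcommand{\trO}{\operatorname{tr}_\Omega}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title{Multilevel \boldmath{$hp$}-Finite Elements for Fractional Diffusion in Linear Complexity}
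\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\minisec{Abstract}
We study the cost of solving boundary value problems for the spectral fractional Laplacian by
extension to a cylinder. With $\NO$ unknowns in the original domain and $hp$-finite elements in
the extended direction, first order convergence is known to be attainable with
$O(\NO(\ln\NO)^2)$ degrees of freedom. We remove the logarithmic factor. On every Lipschitz
polytope in up to three dimensions, a combination of tensor product solutions on a hierarchy of
meshes converges at the optimal rate, has $O(\NO)$ degrees of freedom, and can be computed in
$O(\NO)$ arithmetic operations. Linear elements suffice for the solution of the fractional problem,
and quadratic elements for its extension in the energy norm. We also show that the squared
logarithm is unavoidable for a single tensor product space, and that multilevel linear elements
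need exactly one logarithm in the energy norm.

\section{Introduction}

Let $\Om\subset\R^d$, $d\in\{1,2,3\}$, be a bounded Lipschitz polytope, which need not be convex,
and let $s\in(0,1)$. The subject of this paper is the boundary value problem
\begin{equation}\label{eq:prob}
  (-\Delta)^s\U=\F\quad\text{in }\Om,\qquad \U=0\quad\text{on }\partial\Om,
\end{equation}
for the spectral fractional Laplacian. We show that it can be solved to discretization accuracy at
a constant multiple of the cost of one Poisson problem.

By \cite{CS,ST}, $\U$ is the trace at $y=0$ of the solution $u$ of the local equation
$\operatorname{div}(y^{1-2s}\nabla u)=0$ in $\Om\times(0,\infty)$, with $\F$ entering as Neumann
datum. Finite elements for this extended problem were introduced in \cite{NOS}. Meidner,
Pfefferer, Sch\"urholz, and Vexler \cite{MPSV} combined linear elements of size $h$ in a convex
domain with $hp$-elements in the variable $y$. Their main result is the estimate
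\begin{equation}\label{eq:old}
  \norm{\U-\trO u_h}_{\HH^s}\le c\norm{u-u_h}_E\le ch\norm{\F}_{\HH^{1-s}}
\end{equation}
with $O(\NO(\ln\NO)^2)$ degrees of freedom. Here $\NO\simeq h^{-d}$ is the number of unknowns in
$\Om$, and $\norm{\cdot}_E$ is the energy norm on the cylinder. Independently, Banjai, Melenk,
Nochetto, Ot\'arola, Salgado, and Schwab \cite{BMNOSS} obtained such a result on nonconvex
polygons. They also proposed a sparse tensor product of linear elements in $x$ and $y$, which
attains first order with log-linear complexity. To our knowledge, all earlier methods for this
class of data on general polytopes lose at least a logarithmic factor.

Our method has $O(\NO)$ degrees of freedom and needs $O(\NO)$ operations, including the solution
of all linear systems. With linear elements it satisfies
\[
  \norm{\U-\trO\tilde u_L}_{\HH^s}\le ch^t\norm{\F}_{\HH^{t-s}}\qquad\text{for all }0<t<2-s.
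\]
With quadratic elements it satisfies, in addition, the whole of \eqref{eq:old}; see
Corollary~\ref{cor:main}. The rate $h^t\simeq\NO^{-t/d}$ is the best possible for these data. We
also determine which logarithms are necessary. For convex $\Om$, the following table gives the
number of degrees of freedom needed for an error of at most $ch\norm{\F}_{\HH^{1-s}}$. Every entry
is both an upper and a lower bound, up to constants.
\begin{center}
\begin{tabular}{l|cc}
  & error of $\U$ in $\HH^s$ & error of $u$ in $\norm{\cdot}_E$\\\hline
  Galerkin method in one tensor product space & $\NO(\ln\NO)^2$ & $\NO(\ln\NO)^2$\\
  multilevel, linear elements, uniform refinement & $\NO$ & $\NO\ln\NO$\\
  multilevel, quadratic elements & $\NO$ & $\NO$
\end{tabular}
\end{center}
The upper bound in the first row is \eqref{eq:old}. The other bounds are proved below.

We use the $hp$-spaces of \cite{MPSV,BMNOSS} and the combination technique of \cite{GSZ}. The
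latter was applied to \eqref{eq:prob} in \cite{BMNOSS}, from which we also take the
diagonalization in $y$. The new ingredient is the hierarchy in $y$. It is centered at the height
$y=h$ and expands from there towards both $0$ and $\infty$. The finest mesh in $\Om$ is paired with
three functions of $y$, and the mesh that is $k$ levels coarser with $O(k^4)$ functions. These
numbers do not depend on $h$, so the total cost is a convergent series times $\NO$.

Other approaches to \eqref{eq:prob} rest on quadrature for the Balakrishnan integral \cite{BP} or
on best rational approximation \cite{HLMMV}. Like the extension method, they replace
$\lambda^{-s}$ by a rational function \cite{Hof}, and the number of reaction-diffusion problems to
be solved on the finest mesh grows as $h\to0$. Bespalov and Bulle \cite{BB} solve each of these
problems on its own adaptive mesh and demonstrate savings numerically. Multigrid for the extended
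problem is analyzed in \cite{CNOS}. For analytic data, a much smaller class than ours,
$hp$-refinement in $\Om$ converges exponentially \cite{BMNOSS,BMS}.

Section~\ref{sec:cont} recalls the extended problem, and Section~\ref{sec:disc} defines the
method. The discretization error is estimated in Section~\ref{sec:err}, the solver is treated in
Section~\ref{sec:impl}, and Section~\ref{sec:low} contains the lower bounds. The appendix
constructs the finite element spaces in $\Om$.

Throughout, $c$ is a positive constant that may depend on $\Om$, $s$, $t$, and the family of finite
elements, but not on the data, the levels, or the shifts $\mu$ below. We write $a\simeq b$ if
$a\le cb$ and $b\le ca$.

\section{Continuous Problem}\label{sec:cont}

Let $A=-\Delta$ be the Dirichlet Laplacian with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$ and
orthonormal eigenfunctions $\varphi_i$. We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner
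product and norm of $L^2(\Om)$. For $\sigma\in\R$, the space $\HH^\sigma$ has the norm
$\norm{v}_{\HH^\sigma}^2=\sum_i\lambda_i^\sigma\langle v,\varphi_i\rangle^2$. The solution of
\eqref{eq:prob} is $\U=A^{-s}\F$. We split the spectrum into the bands
\[
  E_0=\spn\{\varphi_i:\lambda_i\le1\},\qquad
  E_j=\spn\{\varphi_i:4^{j-1}<\lambda_i\le4^j\},\quad j\ge1.
\]
On $E_j$ we have $\norm{v}_{\HH^\sigma}\simeq2^{j\sigma}\norm{v}$.

Set $\alpha=1-2s$, $d_s=2^\alpha\Gamma(1-s)/\Gamma(s)$, and $C=\Om\times(0,\infty)$. The energy
space consists of the functions on $C$ that vanish on the lateral boundary and have finite norm
$\norm{v}_E=\norm{y^{\alpha/2}\nabla v}_{L^2(C)}$. Let $\trO v=v(\cdot,0)$. For $\F\in\HH^{-s}$,
the extended problem asks for $u$ in the energy space with
\begin{equation}\label{eq:ext}
  \int_Cy^\alpha\nabla u\cdot\nabla v\,d(x,y)=d_s\langle\F,\trO v\rangle
\end{equation}
for all $v$ in that space. In the variable $y$ we use $L^2_\alpha=L^2((0,\infty),y^\alpha dy)$ and
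$W=\{\xi\in L^2_\alpha:\xi'\in L^2_\alpha\}$. For $\lambda>0$, we equip $W$ with the inner product
$b_\lambda(\xi,\zeta)=\int_0^\infty y^\alpha(\lambda\xi\zeta+\xi'\zeta')\,dy$ and its norm
$[\,\cdot\,]_\lambda$. With the modified Bessel function $K_s$, put
\[
  \psi(z)=c_sz^sK_s(z),\qquad c_s=2^{1-s}/\Gamma(s),\qquad\psi_\lambda(y)=\psi(\sqrt\lambda\,y).
\]
The following facts are standard \cite{ST,NOS,MPSV}. We have $\psi(0)=1$,
$\psi'(z)=-c_sz^sK_{1-s}(z)$, and
\begin{equation}\label{eq:profile}
  b_\lambda(\psi_\lambda,\xi)=d_s\lambda^s\xi(0)\qquad\text{for all }\xi\in W.
\end{equation}
Consequently,
\begin{equation}\label{eq:series}
  u=\sum_i\lambda_i^{-s}\langle\F,\varphi_i\rangle\varphi_i\psi_{\lambda_i},\qquad\trO u=\U,\qquad
  \norm{u}_E^2=d_s\norm{\F}_{\HH^{-s}}^2,
\end{equation}
and $d_s\norm{\trO v}_{\HH^s}^2\le\norm{v}_E^2$ for every $v$ in the energy space.

\section{Discretization}\label{sec:disc}

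\subsection{Multilevel spaces in \boldmath{$\Om$}}

For $\mu\ge0$, let $a_\mu(w,v)=(\nabla w,\nabla v)+\mu(w,v)$ and $\norm{v}_\mu^2=a_\mu(v,v)$. Put
$h_\ell=2^{-\ell}$. We work with spaces $V_\ell\subset H^1_0(\Om)$, $\ell\ge0$, and their
$a_0$-orthogonal projections $R_\ell$. Only three properties are needed.
\begin{enumerate}[({A}1)]
\item $V_\ell=\spn\Phi_\ell$ with finite sets $\Phi_0\subset\Phi_1\subset\cdots$, and
  $\dim V_\ell\simeq\#\Phi_\ell\simeq h_\ell^{-d}$.
\item There is an order $r\ge1$ such that
  \begin{alignat}{2}
    \norm{\nabla(w-R_\ell w)}&\le ch_\ell\norm{Aw}&\qquad&\text{for }w\in\HH^2,\label{eq:A2a}\\
    \norm{\nabla(w-R_\ell w)}&\le c2^{r(j-\ell)}\norm{\nabla w}&&\text{for }w\in E_j,\ j\le\ell.
    \label{eq:A2b}
  \end{alignat}
\item Given coefficients of $v\in V_\ell$ with respect to $\Phi_\ell$, the numbers
  $a_\mu(v,\chi)$, $\chi\in\Phi_\ell$, can be computed in $ch_\ell^{-d}$ operations. For equations
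  with the form $a_\mu$ on $V_\ell$, there is a linear iteration each step of which costs
  $ch_\ell^{-d}$ operations and reduces the error in $\norm{\cdot}_\mu$ at least by the factor
  $\frac12$.
\end{enumerate}

\begin{proposition}\label{prop:spaces}
  On every Lipschitz polytope, and for every $p\ge1$, there are spaces of continuous piecewise
  polynomials of degree $p$ that satisfy (A1)--(A3). One can take $r=p$ if $d\le2$ or $p=1$, and
  any $r\in[1,\frac32)$ if $d=3$ and $p\ge2$. If $\Om$ is convex and $p=1$, uniformly refined
  meshes suffice.
\end{proposition}

The proof is given in the appendix. From now on, $L\ge1$ is the finest level, $h=h_L$, and
$\NO=\dim V_L$.

\subsection{Geometric meshes centered at \boldmath{$y=h$}}

Let $q\ge1$, and let $Y/y_1\ge2$ be a power of two. We denote by $S(y_1,Y,q)\subset W$ the space of
continuous functions that vanish on $[Y,\infty)$ and are polynomials of degree at most $q$ on the
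intervals of the mesh $0<y_1<2y_1<4y_1<\dots<Y$. Its dimension is $q(1+\log_2(Y/y_1))$. We set
\[
  q_k=(k+1)^2,\qquad S_k=S(2^{-q_k}h,\,2^{q_k}h,\,q_k)\quad\text{for }k\ge0,\qquad S_{-1}=\{0\}.
\]
These spaces are nested, and $\dim S_k=q_k(2q_k+1)$ does not depend on $h$.

For subspaces $V\subset H^1_0(\Om)$ and $S\subset W$, let $G(V,S)\F$ be the Galerkin solution of
\eqref{eq:ext} in the closure of $V\otimes S$. We abbreviate $G_{\ell,k}=G(V_\ell,S_k)$, with
$V_\infty=H^1_0(\Om)$ and $S_\infty=W$. Thus $u=G_{\infty,\infty}\F$. Our approximation is
\begin{equation}\label{eq:comb}
  u_L=\sum_{k=0}^L\bigl(G_{L-k,k}-G_{L-k,k-1}\bigr)\F\ \in\ \VV_L=\sum_{k=0}^LV_{L-k}\otimes S_k.
\end{equation}

\section{Error Estimates}\label{sec:err}

We begin with two representations of $G(V,S)$, obtained by diagonalization in $x$ and in $y$. Let
$V$ be one of the spaces $V_\ell$, $0\le\ell\le\infty$, and let $S\subset W$ have finite dimension.
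Define
\[
  \varepsilon_S(\lambda)=\min_{\xi\in S}\,[\psi_\lambda-\xi]_\lambda/[\psi_\lambda]_\lambda\le1.
\]
Choose an $L^2_\alpha$-orthonormal basis $(\xi_m)$ of $S$ with
$\int y^\alpha\xi_m'\xi_{m'}'\,dy=\mu_m\delta_{mm'}$, and put $\omega_m=d_s\xi_m(0)^2$.

\begin{lemma}\label{lem:repr}
  \begin{enumerate}[(a)]
  \item Let $(\lambda,\varphi)$ run through the orthonormal eigenpairs of $a_0$ on $V$. Then
    \[
      \norm{(G(V,W)-G(V,S))\F}_E^2
      =d_s\sum\lambda^{-s}\varepsilon_S(\lambda)^2\langle\F,\varphi\rangle^2.
    \]
    Moreover, $\sum\lambda^{-\sigma}\langle\F,\varphi\rangle^2\le\norm{\F}_{\HH^{-\sigma}}^2$ for
    $0\le\sigma\le1$.
  \item Let $w_V(\mu)\in V$ solve $a_\mu(w_V(\mu),v)=\langle\F,v\rangle$ for all $v\in V$. Then
    \begin{equation}\label{eq:diag}
      G(V,S)\F=d_s\sum_m\xi_m(0)\,w_V(\mu_m)\,\xi_m.
    \end{equation}
    Moreover, $\sum_m\omega_m/(\lambda+\mu_m)\le\lambda^{-s}$ for all $\lambda>0$.
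  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) The energy inner product decouples in the basis $(\varphi)$. By \eqref{eq:profile}, the
  coefficient of $\varphi$ in $G(V,S)\F$ is $\lambda^{-s}\langle\F,\varphi\rangle$ times the
  $b_\lambda$-projection of $\psi_\lambda$ onto $S$. Since $[\psi_\lambda]_\lambda^2=d_s\lambda^s$,
  the identity follows. The inequality is Bessel's inequality in $L^2(\Om)$ for $\sigma=0$ and in
  $H^1_0(\Om)$ for $\sigma=1$. Interpolation gives the other cases.

  (b) Testing with $v\,\xi_m$ verifies \eqref{eq:diag}. The $b_\lambda$-projection of
  $\lambda^{-s}\psi_\lambda$ onto $S$ is $d_s\sum_m\xi_m(0)\xi_m/(\lambda+\mu_m)$. Its squared norm
  is $d_s\sum_m\omega_m/(\lambda+\mu_m)$, and this is at most
  $[\lambda^{-s}\psi_\lambda]^2_\lambda=d_s\lambda^{-s}$.
\end{proof}

We treat the two error norms simultaneously. The pair $(\norm{\cdot}_*,\bar t\,)$ stands for either
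\[
  \norm{v}_*=\norm{v}_E,\quad\bar t=r,\qquad\text{or}\qquad
  \norm{v}_*=\norm{\trO v}_{\HH^s},\quad\bar t=r+1-s.
\]
In both cases $\norm{v}_*\le c\norm{v}_E$.

\subsection{The error in direction \boldmath{$y$}}

\begin{lemma}\label{lem:hp}
  For $S=S(y_1,Y,q)$ and all $\lambda>0$, we have
  \[
    \varepsilon_S(\lambda)\le c\bigl(2^{-q}+(\sqrt\lambda\,y_1)^s+e^{-\sqrt\lambda\,Y/2}\bigr).
  \]
\end{lemma}

\begin{proof}
  By scaling we may take $\lambda=1$. Since $\varepsilon_S\le1$, we may also assume
  $y_1\le1\le Y$. The formula $K_\nu(z)=\int_0^\infty e^{-z\cosh\tau}\cosh(\nu\tau)\,d\tau$ shows
  that $K_\nu$ is holomorphic for $\operatorname{Re}z>0$, with
  $\abs{K_\nu(z)}\le K_\nu(\operatorname{Re}z)$. Furthermore, $K_{1-s}(x)\le cx^{s-1}e^{-x/2}$ for
  $x>0$. Hence, for every $a>0$,
  \[
    \abs{\psi'(z)}\le ca^{2s-1}e^{-a/4}\qquad\text{if }\abs{z-\tfrac32a}\le a.
  \]
  On a mesh interval $[a,2a]$, the Taylor polynomial of degree $q-1$ at $\frac32a$ therefore
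  approximates $\psi'$ up to $c2^{-q}a^{2s-1}e^{-a/4}$. We add a constant so that the error has
  mean zero, and integrate. This gives a polynomial $\xi$ of degree $q$ that agrees with $\psi$ at
  $a$ and $2a$ and satisfies
  \[
    \int_a^{2a}y^\alpha\bigl(\abs{\psi-\xi}^2+\abs{\psi'-\xi'}^2\bigr)\,dy
    \le c4^{-q}a^{2s}(1+a^2)e^{-a/2}.
  \]
  The sum of these bounds over $a=y_1,2y_1,\dots$ is at most $c4^{-q}$.

  On $[0,y_1]$ we take $\xi=\psi(y_1)$. Since $\abs{\psi'(y)}\le cy^{2s-1}$, this interval
  contributes at most $cy_1^{2s}$. Finally, we subtract $\psi(Y)(2y/Y-1)$ on $[Y/2,Y]$ and set
  $\xi=0$ beyond $Y$, so that $\xi\in S$. As $\psi$ and $\psi'$ decay like a power of $y$ times
  $e^{-y}$, the correction and the tail contribute at most $ce^{-Y}$.
\end{proof}

\begin{corollary}\label{cor:y}
  Let $\gamma=\min(s,1-s)$ and $\F\in E_j$. For $0\le\ell\le\infty$ and $k\ge-1$, we have
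  \[
    \norm{(G_{\ell,\infty}-G_{\ell,k})\F}_E\le c2^{\gamma(\abs{L-j}-q_k)}\norm{\F}_{\HH^{-s}}.
  \]
\end{corollary}

\begin{proof}
  For $k=-1$, where $q_k=0$, this is the stability of the Galerkin method. For $k\ge0$,
  Lemma~\ref{lem:hp}, $\varepsilon_{S_k}\le1$, and $\gamma\le s$ give
  \[
    \varepsilon_{S_k}(\lambda)\le
    c2^{-\gamma q_k}\bigl((h\sqrt\lambda)^\gamma+(h\sqrt\lambda)^{-\gamma}\bigr).
  \]
  Since $s\pm\gamma\in[0,1]$, Lemma~\ref{lem:repr}(a) bounds the error by
  $c2^{-\gamma q_k}(h^\gamma\norm{\F}_{\HH^{\gamma-s}}+h^{-\gamma}\norm{\F}_{\HH^{-\gamma-s}})$.
  It remains to use $\F\in E_j$.
\end{proof}

\subsection{The error in \boldmath{$\Om$}}

\begin{lemma}\label{lem:dual}
  If $z\in H^1_0(\Om)$ is $a_\mu$-orthogonal to $V_\ell$, then
  $(h_\ell^{-1}+\sqrt\mu)\norm{z}\le c\norm{z}_\mu$.
\end{lemma}

\begin{proof}
  For $\mu=0$, this is the Aubin--Nitsche argument with \eqref{eq:A2a}. It implies
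  \begin{equation}\label{eq:ritz}
    \norm{v-R_\ell v}\le ch_\ell\norm{\nabla(v-R_\ell v)}\qquad\text{for }v\in H^1_0(\Om).
  \end{equation}
  For $\mu\le h_\ell^{-2}$, put $\zeta=(\mu+A)^{-1}z$, so that $\norm{A\zeta}\le\norm{z}$. Then
  $\norm{z}^2=a_\mu(z,\zeta-R_\ell\zeta)\le ch_\ell\norm{z}_\mu\norm{z}$ by \eqref{eq:A2a} and
  \eqref{eq:ritz}. For $\mu>h_\ell^{-2}$, the assertion follows from
  $\sqrt\mu\norm{z}\le\norm{z}_\mu$.
\end{proof}

Fix $\F\in E_j$, and set
\begin{equation}\label{eq:eta}
  \Lambda=2^j,\qquad\theta_\ell=\min(1,2^{j-\ell}),\qquad
  \eta_\ell(\mu)=\theta_\ell^r\,\frac{\Lambda+\theta_\ell\sqrt\mu}{\Lambda^2+\mu}\,\norm{\F}.
\end{equation}

\begin{lemma}\label{lem:assemble}
  Let $\xi_m,\mu_m$ belong to a finite-dimensional space $S\subset W$. Suppose that
  $e_m\in H^1_0(\Om)$ satisfy
  \[
    \norm{e_m}_{\mu_m}+(h_\ell^{-1}+\sqrt{\mu_m})\norm{e_m}\le\eta_\ell(\mu_m).
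  \]
  Then $v=d_s\sum_m\xi_m(0)e_m\xi_m$ satisfies
  $\norm{v}_*\le c\,\theta_\ell^{\bar t}\,\norm{\F}_{\HH^{-s}}$, with $c$ independent of $S$.
\end{lemma}

\begin{proof}
  By orthogonality and Lemma~\ref{lem:repr}(b),
  \[
    \norm{v}_E^2=d_s\sum_m\omega_m\norm{e_m}_{\mu_m}^2
    \le c\,\theta_\ell^{2r}\norm{\F}^2\sum_m\frac{\omega_m}{\Lambda^2+\mu_m}
    \le c\,\theta_\ell^{2r}\Lambda^{-2s}\norm{\F}^2.
  \]
  This settles the energy norm, and also the trace if $\theta_\ell=1$. Otherwise
  $\theta_\ell=h_\ell\Lambda$, so $h_\ell^{-1}+\sqrt\mu=(\Lambda+\theta_\ell\sqrt\mu)/\theta_\ell$.
  Hence
  \[
    \norm{e_m}_{\HH^s}\le\norm{e_m}^{1-s}\norm{\nabla e_m}^s
    \le c\,\theta_\ell^{r+1-s}(\Lambda^2+\mu_m)^{s/2-1}\norm{\F}.
  \]
  We have $\trO v=\sum_m\omega_me_m$. Using
  $x^{s/2-1}=c\int_0^\infty\tau^{s/2-1}(x+\tau)^{-1}d\tau$ and Lemma~\ref{lem:repr}(b) once more,
  we find
  \[
    \sum_m\omega_m(\Lambda^2+\mu_m)^{s/2-1}
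    \le c\int_0^\infty\tau^{s/2-1}(\Lambda^2+\tau)^{-s}\,d\tau=c\Lambda^{-s}.\qedhere
  \]
\end{proof}

\begin{corollary}\label{cor:x}
  Let $\F\in E_j$, $w=(\mu+A)^{-1}\F$, and $w_\ell=w_{V_\ell}(\mu)$. Then
  \begin{equation}\label{eq:shift}
    \norm{w-w_\ell}_\mu\le c\,\eta_\ell(\mu).
  \end{equation}
  Moreover, for all $k$,
  \[
    \norm{(G_{\infty,k}-G_{\ell,k})\F}_*\le c\,\theta_\ell^{\bar t}\,\norm{\F}_{\HH^{-s}}.
  \]
\end{corollary}

\begin{proof}
  We have $w\in E_j$ and $\norm{w}\le c\norm{\F}/(\Lambda^2+\mu)$. If $j\le\ell$, then
  \eqref{eq:A2b} and \eqref{eq:ritz} give
  \[
    \norm{w-w_\ell}_\mu\le\norm{w-R_\ell w}_\mu
    \le c(1+h_\ell\sqrt\mu)\,\theta_\ell^r\Lambda\norm{w}\le c\,\eta_\ell(\mu).
  \]
  If $j>\ell$, we use $\norm{w-w_\ell}_\mu\le\norm{w}_\mu\le(\Lambda+\sqrt\mu)\norm{w}$. The second
  assertion follows from \eqref{eq:shift}, \eqref{eq:diag}, and Lemmas~\ref{lem:dual}
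  and~\ref{lem:assemble}.
\end{proof}

\subsection{The error of the multilevel solution}

The bound in Corollary~\ref{cor:y} decays faster than exponentially in $k$. For this reason no
estimate of mixed differences is required, and it suffices to take the smaller of the two bounds
just proved.

\begin{theorem}\label{th:err}
  Assume (A1) and (A2). The approximation \eqref{eq:comb} satisfies
  \begin{alignat}{2}
    \norm{\U-\trO u_L}_{\HH^s}&\le ch^t\norm{\F}_{\HH^{t-s}}&\qquad&\text{for }0<t<r+1-s,
    \label{eq:mainA}\\
    \norm{u-u_L}_E&\le ch^t\norm{\F}_{\HH^{t-s}}&&\text{for }0<t<r.\label{eq:mainB}
  \end{alignat}
  The dimension of $\VV_L$, and the total number of degrees of freedom of all Galerkin problems in
  \eqref{eq:comb}, are $O(\NO)$.
\end{theorem}

\begin{proof}
  Both numbers are at most $c\sum_{k=0}^L2^{d(L-k)}(k+1)^4\le c\NO$.

  For the error, let first $\F\in E_j$ with $\norm{\F}_{\HH^{-s}}=1$, and put $n=L-j\le L$.
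  Telescoping gives
  \[
    u-u_L=(G_{\infty,\infty}-G_{\infty,L})\F+\sum_{k=0}^LD_k,\qquad
    D_k=(G_{\infty,k}-G_{\infty,k-1}-G_{L-k,k}+G_{L-k,k-1})\F.
  \]
  By Corollary~\ref{cor:y}, the first term is bounded in $\norm{\cdot}_*$ by
  $c2^{\gamma(n-n^2)}\le c2^{-\bar tn}$ if $n\ge0$. By stability, it is bounded by $c$ if $n<0$.
  We can pair the four terms of $D_k$ in two ways. Corollaries~\ref{cor:x} and~\ref{cor:y} then
  give
  \[
    \norm{D_k}_*\le c\min\bigl(1,\ 2^{-\bar t(n-k)},\ 2^{\gamma(\abs n-k^2)}\bigr).
  \]
  Let $k_*=\lceil((1+\bar t/\gamma)\abs n)^{1/2}\rceil$. By the third bound, the terms with
  $k\ge k_*$ sum to at most $c2^{-\bar t\abs n}$. For $k<k_*$ we use the second bound if $n\ge0$
  and the first if $n<0$. Thus
  \begin{equation}\label{eq:band}
    \norm{u-u_L}_*\le c\,\beta_n,\qquad
    \beta_n=\begin{cases}2^{-\bar tn+c\sqrt n},&n\ge0,\\ \abs n,&n<0.\end{cases}
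  \end{equation}
  A general $\F\in\HH^{t-s}$ is the sum of its components $\F_j\in E_j$, and
  $\norm{\F_j}_{\HH^{-s}}\le ch^t2^{t(L-j)}\norm{\F}_{\HH^{t-s}}$. Since
  $\sum_{n\in\mathbb Z}2^{tn}\beta_n<\infty$ for $0<t<\bar t$, the assertion follows by linearity.
\end{proof}

By C\'ea's lemma, the Galerkin solution in $\VV_L$ also satisfies \eqref{eq:mainB}. For linear
elements and $t=1$, the theorem covers the trace but not the energy norm. In that case one
logarithm suffices, and Section~\ref{sec:low} shows that it is needed.

\begin{theorem}\label{th:end}
  Assume (A1) and \eqref{eq:A2a}. Let $S_k'=S(2^{-q_k}h,2^{q_k},q_k)$ and
  $\VV_L'=\sum_{k=0}^LV_{L-k}\otimes S_k'$. Then $\dim\VV_L'=O(\NO\ln\NO)$, and the Galerkin
  solution $u_h\in\VV_L'$ satisfies \eqref{eq:old}.
\end{theorem}

\begin{proof}
  The dimension bound follows from $\dim S_k'=q_k(L+2q_k+1)$. By C\'ea's lemma, it suffices to
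  approximate $u$ from $\VV_L'$. The modes with $\lambda_i>h^{-2}$ contribute at most
  $ch\norm{\F}_{\HH^{1-s}}$ to $\norm{u}_E$, so we may assume that $\F$ has none.

  For $\lambda_1\le\lambda\le h^{-2}$, Lemma~\ref{lem:hp} gives
  $\varepsilon_{S_k'}(\lambda)\le c2^{-sq_k}$. Put $v_k=G(V_\infty,S_k')\F$ and $v_{-1}=0$. The
  operator $A^{1/2}$ acts in $x$ and commutes with $G(V_\infty,S_k')$. Hence
  Lemma~\ref{lem:repr}(a) yields
  \[
    \norm{A^{1/2}(u-v_k)}_E\le c2^{-sq_k}\norm{\F}_{\HH^{1-s}},\qquad k\ge-1.
  \]
  By \eqref{eq:A2a} and \eqref{eq:ritz}, we have
  $\norm{z-R_\ell z}_E\le ch_\ell\norm{A^{1/2}z}_E$. The function
  $v=\sum_{k=0}^LR_{L-k}(v_k-v_{k-1})\in\VV_L'$ therefore satisfies
  \begin{align*}
    \norm{u-v}_E&\le\norm{u-v_L}_E+\sum_{k=0}^L\norm{(I-R_{L-k})(v_k-v_{k-1})}_E\\
    &\le c\Bigl(2^{-sq_L}+h\sum_{k=0}^L2^{k-sk^2}\Bigr)\norm{\F}_{\HH^{1-s}}
    \le ch\norm{\F}_{\HH^{1-s}}.\qedhere
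  \end{align*}
\end{proof}

\section{Implementation and Complexity}\label{sec:impl}

The input is the load vector $(\langle\F,\chi\rangle)_{\chi\in\Phi_L}$. After scaling by $h$, the
eigenpairs $(\mu_m,\xi_m)$ of $S_k$ depend only on $s$ and $k$. We regard them as tabulated, like a
quadrature rule. The matrices that define them have size $O((\ln\NO)^4)$, so any eigensolver of
polynomial cost would add only a power of $\ln\NO$.

By \eqref{eq:diag}, it remains to compute the functions $w_\ell=w_{V_\ell}(\mu)$. Given
$\nu\ge0$, we approximate $w_\ell$ as follows, using the iteration from (A3).
\begin{enumerate}
\item Start from zero. For $i=0,1,\dots,\ell$, apply $\lceil r\rceil+2$ steps in $V_i$ to the
  current iterate.
\item Apply $\nu$ more steps in $V_\ell$.
\item For $i=\ell,\ell-1,\dots,0$, apply two steps, starting from zero, to the residual equation
  in $V_i$, and add the result to the iterate.
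\end{enumerate}
Step~1 is classical nested iteration \cite{Hack}. Step~3 gains a factor $h_\ell$ in the
$L^2$-norm, which is needed for the trace when $t>r$.

\begin{lemma}\label{lem:fmg}
  This algorithm is linear in $\F$ and costs $c(\nu+1)h_\ell^{-d}$ operations. For $\F\in E_j$, the
  difference $e$ between $w_\ell$ and its output satisfies
  \[
    \norm{e}_\mu+(h_\ell^{-1}+\sqrt\mu)\norm{e}\le c2^{-\nu}\eta_\ell(\mu).
  \]
\end{lemma}

\begin{proof}
  Each step in $V_i$ costs $ch_i^{-d}$ operations. In Step~3, the residual has to be updated only
  on $\Phi_{i-1}\subset\Phi_i$ after the correction in $V_i$. This proves the cost bound.

  Let $\delta_i$ be the error with respect to $w_i$ in $\norm{\cdot}_\mu$ after level $i$ of
  Step~1, with $w_{-1}=0$ and $\delta_{-1}=0$. Estimate \eqref{eq:shift} also holds for $\ell=-1$,
  and $\norm{w_i-w_{i-1}}_\mu\le\norm{w-w_{i-1}}_\mu$. Hence
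  $\delta_i\le2^{-r-2}(\delta_{i-1}+c\eta_{i-1})$. Since $\eta_{i-1}\le2^{r+1}\eta_i$, induction
  gives $\delta_i\le c\eta_i$. The error $e^{\ell+1}\in V_\ell$ after Step~2 thus satisfies
  $\norm{e^{\ell+1}}_\mu\le c2^{-\nu}\eta_\ell$.

  Let $e^i$ be the error after the correction in $V_i$ in Step~3, so that $e=e^0$. Let $\Pi_i$ be
  the $a_\mu$-orthogonal projection onto $V_i$, and $\Pi_{-1}=0$. Then
  \[
    \norm{\Pi_ie^i}_\mu\le\tfrac14\norm{\Pi_ie^{i+1}}_\mu\le\tfrac14\norm{\Pi_{i+1}e^{i+1}}_\mu
    \le\dots\le4^{i-\ell-1}\norm{e^{\ell+1}}_\mu.
  \]
  All later corrections lie in $V_{i-1}$. Therefore $z_i=(\Pi_i-\Pi_{i-1})e$ equals
  $(\Pi_i-\Pi_{i-1})e^i$, and $\norm{z_i}_\mu\le4^{i-\ell-1}\norm{e^{\ell+1}}_\mu$. We have
  $\norm{z_i}\le ch_i\norm{z_i}_\mu$, by Lemma~\ref{lem:dual} for $i\ge1$ and by Poincar\'e's
  inequality for $i=0$. Summing $e=\sum_{i=0}^\ell z_i$ gives
  $\norm{e}_\mu\le\norm{e^{\ell+1}}_\mu$ and $\norm{e}\le ch_\ell\norm{e^{\ell+1}}_\mu$. Finally,
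  $\sqrt\mu\norm{e}\le\norm{e}_\mu$.
\end{proof}

Let $\tilde u_L$ be the result of evaluating \eqref{eq:comb} by \eqref{eq:diag}, where every
problem in $V_{L-k}$ is solved by this algorithm with $\nu=q_k$.

\begin{theorem}\label{th:work}
  Assume (A1)--(A3). Then $\tilde u_L\in\VV_L$ and $\trO\tilde u_L\in V_L$ are computed in $O(\NO)$
  arithmetic operations, and $\tilde u_L$ satisfies \eqref{eq:mainA} and \eqref{eq:mainB}.
\end{theorem}

\begin{proof}
  There are at most $c(k+1)^4$ problems in $V_{L-k}$. By Lemma~\ref{lem:fmg}, the total cost is at
  most $c\sum_k(k+1)^62^{d(L-k)}\le c\NO$. This includes forming the trace, which is a linear
  combination of the computed functions. For $\F\in E_j$ and $n=L-j$, Lemmas~\ref{lem:fmg}
  and~\ref{lem:assemble} give
  \[
    \norm{u_L-\tilde u_L}_*\le c\sum_{k=0}^L2^{-q_k}\min(1,2^{-\bar t(n-k)})\norm{\F}_{\HH^{-s}}
    \le c\min(1,2^{-\bar tn})\norm{\F}_{\HH^{-s}}.
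  \]
  So \eqref{eq:band} holds for $\tilde u_L$, and we sum over the bands as before.
\end{proof}

Together with Proposition~\ref{prop:spaces}, this gives our main result.

\begin{corollary}\label{cor:main}
  Let $\Om\subset\R^d$, $d\le3$, be a bounded Lipschitz polytope and $s\in(0,1)$. With $O(\NO)$
  degrees of freedom and $O(\NO)$ operations, the following estimates are attained.
  \begin{enumerate}[(a)]
  \item With linear elements, for $0<t<2-s$,
    \[
      \norm{\U-\trO\tilde u_L}_{\HH^s}\le c\,\NO^{-t/d}\norm{\F}_{\HH^{t-s}}.
    \]
  \item With quadratic elements, for $0<t<\frac32$ and in particular for $t=1$,
    \[
      \norm{\U-\trO\tilde u_L}_{\HH^s}\le c\norm{u-\tilde u_L}_E
      \le c\,\NO^{-t/d}\norm{\F}_{\HH^{t-s}}.
    \]
    The estimate for the trace holds for $0<t<\frac52-s$.
  \item If $d\le2$, the estimates in (b) hold for every $t>0$ with elements of degree $p>t$.
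  \end{enumerate}
\end{corollary}

\begin{remark}
  We do not claim the endpoint $t=2-s$ for linear elements; it is covered by (b). For $d=3$, the
  bound $\frac32$ comes from the use of isotropic meshes. The results are asymptotic. The choice
  $q_k=(k+1)^2$ serves all $s$ and $t$ at once and is not tuned for small constants. We have not
  carried out numerical experiments.
\end{remark}

\section{Lower Bounds}\label{sec:low}

The rates in Corollary~\ref{cor:main} cannot be improved. If $Z\subset\HH^s$ has dimension $n$,
then some $\U\ne0$ in $\spn\{\varphi_1,\dots,\varphi_{n+1}\}$ is $\HH^s$-orthogonal to $Z$. Since
$\lambda_n\simeq n^{2/d}$, this function and $\F=A^s\U$ satisfy
\begin{equation}\label{eq:width}
  \dist_{\HH^s}(\U,Z)\ge\lambda_{n+1}^{-t/2}\norm{\F}_{\HH^{t-s}}
  \ge c(n+1)^{-t/d}\norm{\F}_{\HH^{t-s}}.
\end{equation}
The logarithmic lower bounds rest on two lemmas.

\begin{lemma}\label{lem:gap}
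  For every $x\ge1$, there is an eigenvalue $\lambda_i$ with $\abs{\sqrt{\lambda_i}-x}\le c$.
\end{lemma}

\begin{proof}
  Fix $0\ne\zeta\in C_0^\infty(\Om)$, and let $v$ be the product of $\zeta$ and a plane wave of wave
  number $x$. Then $\norm{(A-x^2)v}\le cx\norm{v}$, so $\abs{\lambda_i-x^2}\le cx$ for some $i$.
\end{proof}

Put $\hat\psi_\lambda=\psi_\lambda/\norm{\psi_\lambda}_{L^2_\alpha}$. Note that
$\norm{\psi_\lambda}_{L^2_\alpha}=c\lambda^{(s-1)/2}$, and hence
$\dist_{L^2_\alpha}(\hat\psi_\lambda,S)\le c\,\varepsilon_S(\lambda)$.

\begin{lemma}\label{lem:indep}
  Let $0<\tau\le1$, and let $x_1<\dots<x_n$ satisfy $x_{m+1}-x_m\ge\tau$. If $S\subset L^2_\alpha$
  has dimension at most $n/2$, then
  \[
    \max_m\,\dist_{L^2_\alpha}(\hat\psi_{\exp(2x_m)},S)\ge ce^{-\pi^2/\tau}.
  \]
\end{lemma}

\begin{proof}
  The map $\xi\mapsto e^{(1-s)x}\xi(e^x)$ is an isometry of $L^2_\alpha$ onto $L^2(\R)$. It sends
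  $\hat\psi_{\exp(2x_m)}$ to $g(\cdot+x_m)$, where $g(x)=ce^xK_s(e^x)$. By the Mellin transform of
  $K_s$ \cite[10.43.19]{DLMF} and Stirling's formula, the Fourier transform of $g$ satisfies
  \[
    \abs{\hat g(\omega)}=c\,\Bigl|\Gamma\Bigl(\frac{1-s-i\omega}2\Bigr)
    \Gamma\Bigl(\frac{1+s-i\omega}2\Bigr)\Bigr|\ge ce^{-\pi\abs\omega/2}.
  \]
  We now argue as in Ingham's inequality \cite{Ing}. Let $T=2\pi/\tau$, and define
  $Fa=\sum_ma_m\hat\psi_{\exp(2x_m)}$ for $a\in\R^n$. By Plancherel's theorem,
  \[
    \norm{Fa}_{L^2_\alpha}^2\ge ce^{-\pi T}\int_{-T}^T\Bigl(1-\frac{\abs\omega}T\Bigr)
    \Bigl|\sum_ma_me^{ix_m\omega}\Bigr|^2d\omega\ge ce^{-\pi T}\cdot\frac23T\abs a^2.
  \]
  Indeed, the matrix of the quadratic form given by the integral has diagonal entries $T$. Its
  other entries are bounded by $4/(T(x_m-x_{m'})^2)$, so their absolute values sum to at most $T/3$
  in each row.

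  Let $P$ be the orthogonal projection onto $S$. The kernel of $PF$ has dimension at least $n/2$,
  and $(I-P)F=F$ on it. The squared Hilbert--Schmidt norm of $(I-P)F$ is therefore at least
  $cne^{-\pi T}$. This squared norm is the sum of the $n$ squared distances.
\end{proof}

The first theorem shows that the count in \cite{MPSV} is sharp for every choice of the two factors.
It is a counterpart of the root-exponential rate in rational approximation of powers \cite{Stahl}.

\begin{theorem}\label{th:lowT}
  Let $V\subset H^1_0(\Om)$ and $S\subset W$ be finite-dimensional spaces such that
  \[
    \norm{\U-\trO G(V,S)\F}_{\HH^s}\le\delta\norm{\F}_{\HH^{1-s}}
    \qquad\text{for all }\F\in\HH^{1-s}.
  \]
  If $\delta$ is below a threshold depending only on $\Om$ and $s$, then
  $\dim V\ge c\delta^{-d}$ and $\dim S\ge c\abs{\ln\delta}^2$.
\end{theorem}

\begin{proof}
  The first bound follows from \eqref{eq:width}. For $\F=\varphi_i$ and $u_h=G(V,S)\F$,
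  Lemma~\ref{lem:repr}(a) and Galerkin orthogonality give
  \[
    d_s\lambda_i^{-s}\varepsilon_S(\lambda_i)^2\le\norm{u-u_h}_E^2
    =d_s\langle\F,\U-\trO u_h\rangle\le d_s\delta\lambda_i^{1/2-s}.
  \]
  Hence $\varepsilon_S(\lambda_i)^2\le\delta\sqrt{\lambda_i}$.

  Put $\tau=8\pi^2/\abs{\ln\delta}$ and $n=\lfloor\abs{\ln\delta}/(8\tau)\rfloor$. For $1\le m\le n$,
  Lemma~\ref{lem:gap} provides an eigenvalue $\exp(2x_m)$ with
  \[
    \bigl|x_m-\tfrac14\abs{\ln\delta}-2\tau m\bigr|\le c\delta^{1/4}\le\tau/2.
  \]
  The $x_m$ are $\tau$-separated, and $e^{x_m}\le c\delta^{-1/2}$. So all distances in
  Lemma~\ref{lem:indep} are at most $c\delta^{1/4}$. If $\dim S\le n/2$, one of them would be at
  least $c\delta^{1/8}$, which is impossible for small $\delta$. Thus
  $\dim S>n/2\ge c\abs{\ln\delta}^2$.
\end{proof}

The second theorem shows that Theorem~\ref{th:end} is sharp.

\begin{theorem}\label{th:lowP}
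  Let $V_\ell$ be the spaces of linear elements on uniformly refined simplicial meshes. Let
  $\VV=\sum_\ell V_\ell\otimes Z_\ell$ be a finite sum with arbitrary finite-dimensional spaces
  $Z_\ell\subset W$. Suppose that
  \[
    \inf_{v\in\VV}\norm{u-v}_E\le\delta\norm{\F}_{\HH^{1-s}}\qquad\text{for all }\F\in\HH^{1-s}.
  \]
  If $\delta$ is below a threshold depending only on $\Om$, $s$, and the initial mesh, then
  $\dim\VV\ge c\delta^{-d}\abs{\ln\delta}$.
\end{theorem}

\begin{proof}
  We first prove a saturation estimate, cf.\ \cite{LXX}: there is $c_1>0$ such that
  \begin{equation}\label{eq:sat}
    \norm{\nabla(\varphi_i-R_J\varphi_i)}\ge ch_J\lambda_i\qquad
    \text{if }h_J\sqrt{\lambda_i}\le c_1.
  \end{equation}
  On each element of level $J$, let $b$ be the multiple of the element bubble function that has the
  same mean value as $\varphi_i$. Then $\norm{b}\le c$ and $\norm{\nabla b}\le ch_J^{-1}$.
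  Elementwise Poincar\'e inequalities give $(\varphi_i,b)\ge1-ch_J\sqrt{\lambda_i}\ge\frac12$.
  Since $(\nabla v,\nabla b)=0$ for $v\in V_J$, we obtain
  $(\nabla(\varphi_i-R_J\varphi_i),\nabla b)=\lambda_i(\varphi_i,b)\ge\lambda_i/2$. This proves
  \eqref{eq:sat}.

  Choose $J$ with $M\delta\le h_J<2M\delta$, where the constant $M$ is fixed below. Let
  $Z=\sum_{\ell>J}Z_\ell$, and let $P$ be the $L^2_\alpha$-projection onto $Z$. The operator
  $(I-R_J)\otimes(I-P)$ is an orthogonal projection in $H^1_0(\Om)\otimes L^2_\alpha$, and it
  annihilates $\VV$. The norm of this space is bounded by $\norm{\cdot}_E$. For $\F=\varphi_i$ as
  in \eqref{eq:sat}, we conclude from \eqref{eq:series} that
  \[
    \delta\lambda_i^{(1-s)/2}\ge c\lambda_i^{-s}\cdot h_J\lambda_i\cdot\lambda_i^{(s-1)/2}
    \dist_{L^2_\alpha}(\hat\psi_{\lambda_i},Z).
  \]
  That is, $\dist_{L^2_\alpha}(\hat\psi_{\lambda_i},Z)\le c/M$. Fix $M$ so large that this is less
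  than the bound of Lemma~\ref{lem:indep} for $\tau=1$. By Lemma~\ref{lem:gap}, there are
  $n\ge c\abs{\ln\delta}$ eigenvalues below $c_1^2h_J^{-2}$ for which the numbers
  $\ln\sqrt{\lambda_i}$ are $1$-separated. Hence $\dim Z>n/2$. The spaces $V_\ell$ are nested, so
  $V_{J+1}\otimes Z\subset\VV$, and $\dim V_{J+1}\ge c\delta^{-d}$.
\end{proof}

\appendix
\section{Finite element spaces on Lipschitz polytopes}

We prove Proposition~\ref{prop:spaces}. The techniques are classical: isotropic grading towards
corners and edges \cite{ASW}, and multilevel preconditioning \cite{BPX,BY,Osw}. We give the details
because we need the scaling in \eqref{eq:A2b} and uniformity in $\mu$.

Let $\TT_j$ be obtained from a conforming simplicial mesh of $\Om$ by $j$ uniform, shape regular
refinements, so that its elements have diameter $\simeq2^{-j}$. Let $X_j\subset H^1_0(\Om)$ be the
Lagrange space of degree $p$ on $\TT_j$, and assume $X_0\ne\{0\}$. We use the multilevel
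inequalities \cite{Osw,BY}
\begin{equation}\label{eq:bpx}
  \sum_j4^j\inf_{v_j\in X_j}\norm{v-v_j}^2\le c\norm{\nabla v}^2,\qquad
  \Bigl\lVert\nabla\sum_jv_j\Bigr\rVert^2\le c\sum_j4^j\norm{v_j}^2,
\end{equation}
valid for $v\in H^1_0(\Om)$ and for finitely many $v_j\in X_j$, respectively.

\paragraph{Construction.}
Let $d\in\{2,3\}$. Let $\Sigma$ be the set of corners ($d=2$) or the union of the edges ($d=3$) of
$\Om$, and put $\rho=\dist(\cdot,\Sigma)$. For the values of $r$ in Proposition~\ref{prop:spaces},
we can choose $\kappa$ with
\[
  1-\frac2d<\kappa<\frac1{2r}.
\]
Fix $\ell$, and set $J=\lfloor\ell/\kappa\rfloor$ and $\rho_j=2^{(\ell-j)/(1-\kappa)}$. For
$\ell\le j\le J$, we have $2^{-j}=h_\ell\rho_j^{1-\kappa}\le\rho_j$ and
$\rho_j/4\le\rho_{j+1}\le\rho_j/2$. Let $\Om_j=\overline\Om$ for $j\le\ell$, let
$\Om_{J+1}=\emptyset$, and let
\[
  \Om_j=\bigcup\{K\in\TT_{j-1}:\dist(K,\Sigma)\le B\rho_j\}\qquad\text{for }\ell<j\le J.
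\]
Here $B$ is a constant that is large compared with $2^j$ times the diameter of the element patches
of level $j$ used below. The sets $\Om_j$ decrease with $j$, and $\Om_{j+1}$ does not meet the
closure of $\Om\setminus\Om_j$.

Let $\Phi^j$ be the set of nodal basis functions of $X_j$ with support in $\Om_j$. Its span $Y_j$
consists of the functions in $X_j$ that vanish outside $\Om_j$. We define
\[
  \Phi_\ell=\bigcup_{j\le J}\Phi^j,\qquad V_\ell=\sum_{j\le J}Y_j.
\]
If $d=1$, or if $\Om$ is convex and $p=1$, we may instead take $J=\ell$, so that $V_\ell=X_\ell$.
Then (A1) is clear, (A2) follows from standard interpolation and regularity estimates, and the
proof of (A3) below applies unchanged.

An element $K\in\TT_j$ with $K\subset\Om_j$ and $K\not\subset\Om_{j+1}$ is called a leaf of level
$j$. The leaves partition $\Om$, and functions in $V_\ell$ are polynomials on each leaf. For
$\ell\le j\le J$, let $O_j\subset\overline\Om$ be the set where
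\[
  \rho\ge B\rho_{j+1}/2\quad(\text{required only if }j<J)\qquad\text{and}\qquad
  \rho\le2B\rho_j\quad(\text{required only if }j>\ell).
\]
The sets $O_j$ have bounded overlap, and $O_j$ contains the patches around the leaves of level $j$.

We also need projections $P_j\colon L^2(\Om)\to X_j$ of Scott--Zhang type \cite{SZ}. For each
interior node $z$, choose an element $K_z\in\TT_j$ containing $z$, and choose it not contained in
$\Om_{j+1}$ whenever possible. Let $(P_jv)(z)$ be the value at $z$ of the $L^2(K_z)$-projection of
$v$ onto the polynomials of degree $p$. The $P_j$ are uniformly bounded in $L^2(\Om)$ and satisfy
the usual local error estimates for functions in $H^1_0(\Om)$. If $v$ vanishes outside $\Om_{j+1}$,
then so does $P_jv$.

\paragraph{Proof of (A1).}
The sets $\Om_j$ grow with $\ell$, so the sets $\Phi_\ell$ are nested. Also $X_\ell\subset V_\ell$.
For $\ell<j\le J$, the volume of $\Om_j$ is at most $c\rho_j^2$. Hence $\Om_j$ contains at most
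$c2^{d\ell}2^{(j-\ell)(d-2/(1-\kappa))}$ elements of $\TT_j$. These numbers sum to at most
$c2^{d\ell}$, because $\kappa>1-2/d$.

\paragraph{Proof of (A2).}
By density, it suffices to consider finite combinations $w$ of eigenfunctions. Let $I_j$ discard
the coefficients of all nodal functions of $X_j$ that are not in $\Phi^j$. Put
\[
  v=P_\ell w+\sum_{j=\ell+1}^JI_j(P_j-P_{j-1})w\in V_\ell.
\]
On a leaf $K$ of level $j$, the terms of higher level vanish, and $I_i$ has no effect for $i<j$.
Thus $v=P_\ell w$ on $K$ if $j=\ell$, and $v=P_{j-1}w+I_j(P_j-P_{j-1})w$ on $K$ otherwise. The
local error estimates and an inverse inequality give
\[
  \norm{\nabla(w-v)}_{L^2(K)}\le c2^{-jq}\abs{w}_{H^{q+1}(\omega_K)},\qquad0\le q\le p,
\]
with a patch $\omega_K\subset O_j$. Let $g=\min(1,h_\ell\rho^{-\kappa})$. For $j<J$, we have
$2^{-j}\le cg\rho$ on $\omega_K$. For $j=J$, we have $g\simeq1$ on $\omega_K$, and there we use the
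estimate with $q=0$. For $1\le q\le p$, summation yields
\begin{equation}\label{eq:loc}
  \norm{\nabla(w-v)}\le c\norm{g^q\nabla w}+c\norm{(g\rho)^q\nabla^{q+1}w}.
\end{equation}

Set $\partial_iw=\nabla A^{i/2}w$ for even $i$ and $\partial_iw=A^{(i+1)/2}w$ for odd $i$, so that
$\norm{\partial_iw}=\norm{w}_{\HH^{i+1}}$. For a small fixed $\vartheta>0$, every ball $Q$ with
center $x\in\Om$ and radius $\vartheta\rho(x)$ has the following property: the concentric ball $2Q$
meets at most one face of $\partial\Om$. All the functions $A^iw$ vanish on that face. Odd
reflection and interior regularity for the Laplacian therefore give
\[
  \rho(x)^q\abs{w}_{H^{q+1}(Q\cap\Om)}
  \le c\sum_{i=0}^q\rho(x)^i\norm{\partial_iw}_{L^2(2Q\cap\Om)}.
\]
We cover $\Om$ by such balls so that the balls $2Q$ have bounded overlap. Then \eqref{eq:loc} gives
\[
  \norm{\nabla(w-v)}\le c\sum_{i=0}^q\norm{g^q\rho^i\partial_iw}.
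\]
Let $(q,r')$ be $(1,1)$ or $(p,r)$. For $1\le i\le q$, we have
$g^q\rho^i\le g^{\max(i,r')}\rho^i\le ch_\ell^{\max(i,r')}$. For $i=0$, we use
$g^q\le h_\ell^{r'}\rho^{-\kappa r'}$ and
\[
  \norm{\rho^{-\kappa r'}\nabla w}\le c\norm{w}_{H^{1+\kappa r'}(\Om)}\le c\norm{Aw}.
\]
Both inequalities hold because $\kappa r'<\frac12$. The first is the fractional Hardy inequality
\cite[Theorem 1.4.4.3]{Gri}, since $\rho\ge\dist(\cdot,\partial\Om)$. The second follows from the
boundedness of $A^{-1}\colon L^2(\Om)\to H^{3/2}(\Om)$ on Lipschitz domains \cite[Theorem B]{JK}.
Altogether,
\[
  \norm{\nabla(w-v)}\le c\sum_{i=1}^qh_\ell^{\max(i,r')}\norm{w}_{\HH^{i+1}}.
\]
For $(q,r')=(1,1)$, this gives \eqref{eq:A2a}. For $(q,r')=(p,r)$ and $w\in E_j$ with $j\le\ell$,
it gives \eqref{eq:A2b}.

\paragraph{Proof of (A3).}
The elements $K\in\TT_j$ with $K\subset\Om_j$ form a refinement forest of size $O(h_\ell^{-d})$.
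One pass from the roots to the leaves converts coefficients with respect to $\Phi_\ell$ into a
polynomial on each leaf. The element matrices and the transposed pass then produce all values
$a_\mu(v,\chi)$.

To construct the iteration we may assume $\mu\ge1$, since the norms for $0\le\mu\le1$ are uniformly
equivalent. Let $m=\min(J,\lfloor\log_4\mu\rfloor)$. Let $\Psi$ consist of all $\Phi^j$ with
$m\le j\le J$, together with those functions in $\Phi^j$, $\ell\le j<m$, that are supported in
$O_j$. We claim that
\begin{equation}\label{eq:split}
  \norm{v}_\mu^2\simeq\min\Bigl\{\sum_{\chi\in\Psi}\norm{a_\chi\chi}_\mu^2:
  v=\sum_{\chi\in\Psi}a_\chi\chi\Bigr\}\qquad\text{for }v\in V_\ell.
\end{equation}
By the theory of additive Schwarz methods \cite{Osw}, this means that diagonal scaling in the
generating system $\Psi$ is a uniformly spectrally equivalent preconditioner. A fixed number of
damped Richardson steps then halves the error, which proves (A3).

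Note that $\norm{\chi}_\mu^2\simeq\mu\norm{\chi}^2$ on the levels $j\le m$, and
$\norm{\chi}_\mu^2\simeq4^j\norm{\chi}^2$ on the levels $j>m$. The functions in $\Psi$ of levels
$j\le m$ have supports of bounded overlap. For sums over the levels $j>m$, we use the second
inequality in \eqref{eq:bpx} and $\mu\norm{\sum_{j>m}v_j}^2\le c\sum_{j>m}4^j\norm{v_j}^2$. This
bounds $\norm{v}_\mu^2$ by the right-hand side of \eqref{eq:split}.

For the converse, write
\[
  v=w+\sum_{j=m+1}^J(P_j-P_{j-1})v,\qquad w=P_mv.
\]
Apply the support property of the $P_j$ to the summands of $v\in\sum_iY_i$. It shows that
$(P_j-P_{j-1})v\in Y_j$ and $w\in\sum_{j\le m}Y_j$. By the first inequality in \eqref{eq:bpx}, the
levels $j>m$ contribute at most $c\norm{\nabla v}^2$. If $m\le\ell$, then $w\in Y_m$ contributes at
most $c\mu\norm{w}^2\le c\mu\norm{v}^2$, and we are done.

Let $m>\ell$. For $\ell\le j<m$, the function $w$ is a polynomial on each $K\in\TT_j$ with
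$K\not\subset\Om_{j+1}$. Let $w^j\in X_j$ take the values of $w$ at the nodes of these elements and
vanish at all other nodes. Then $w^j=w$ outside $\Om_{j+1}$. With $w^{\ell-1}=0$ and $w^m=w$, we
obtain
\[
  w=\sum_{j=\ell}^mz_j,\qquad z_j=w^j-w^{j-1}\in Y_j.
\]
For $j<m$, the function $z_j$ involves only nodal functions supported in $O_j$. Its coefficients
are determined by $w$ on elements of size $\simeq2^{-j}$ in $O_j$ on which $w$ is a polynomial.
Hence $\norm{z_j}\le c\norm{w}_{L^2(O_j)}$, and likewise $\norm{z_m}\le c\norm{w}$. By the bounded
overlap of the $O_j$, the levels $j\le m$ again contribute at most
$c\mu\norm{w}^2\le c\mu\norm{v}^2$. This proves \eqref{eq:split} and
Proposition~\ref{prop:spaces}.\qed

\begin{thebibliography}{99}\small
\bibitem{ASW} T.~Apel, A.-M.~S\"andig, J.~R.~Whiteman. Graded mesh refinement and error estimates
for finite element solutions of elliptic boundary value problems in non-smooth domains.
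\emph{Math. Methods Appl. Sci.} 19 (1996), 63--85.
\bibitem{BMNOSS} L.~Banjai, J.~M.~Melenk, R.~H.~Nochetto, E.~Ot\'arola, A.~J.~Salgado, C.~Schwab.
Tensor FEM for spectral fractional diffusion. \emph{Found. Comput. Math.} 19 (2019), 901--962.
\bibitem{BMS} L.~Banjai, J.~M.~Melenk, C.~Schwab. Exponential convergence of $hp$ FEM for spectral
fractional diffusion in polygons. \emph{Numer. Math.} 153 (2023), 1--47.
\bibitem{BB} A.~Bespalov, R.~Bulle. An adaptive multimesh rational approximation scheme for the
spectral fractional Laplacian. arXiv:2504.03408.
\bibitem{BP} A.~Bonito, J.~E.~Pasciak. Numerical approximation of fractional powers of elliptic
operators. \emph{Math. Comp.} 84 (2015), 2083--2110.
\bibitem{BY} F.~Bornemann, H.~Yserentant. A basic norm equivalence for the theory of multilevel
methods. \emph{Numer. Math.} 64 (1993), 455--476.
\bibitem{BPX} J.~H.~Bramble, J.~E.~Pasciak, J.~Xu. Parallel multilevel preconditioners.
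\emph{Math. Comp.} 55 (1990), 1--22.
\bibitem{CS} L.~Caffarelli, L.~Silvestre. An extension problem related to the fractional
Laplacian. \emph{Comm. Partial Differential Equations} 32 (2007), 1245--1260.
\bibitem{CNOS} L.~Chen, R.~H.~Nochetto, E.~Ot\'arola, A.~J.~Salgado. Multilevel methods for
nonuniformly elliptic operators and fractional diffusion. \emph{Math. Comp.} 85 (2016), 2583--2607.
\bibitem{GSZ} M.~Griebel, M.~Schneider, C.~Zenger. A combination technique for the solution of
sparse grid problems. In \emph{Iterative Methods in Linear Algebra}, North-Holland, 1992, 263--281.
\bibitem{Gri} P.~Grisvard. \emph{Elliptic Problems in Nonsmooth Domains}. Pitman, 1985.
\bibitem{Hack} W.~Hackbusch. \emph{Multi-Grid Methods and Applications}. Springer, 1985.
\bibitem{HLMMV} S.~Harizanov, R.~Lazarov, S.~Margenov, P.~Marinov, Y.~Vutov. Optimal solvers for
linear systems with fractional powers of sparse SPD matrices. \emph{Numer. Linear Algebra Appl.}
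25 (2018), e2167.
\bibitem{Hof} C.~Hofreither. A unified view of some numerical methods for fractional diffusion.
\emph{Comput. Math. Appl.} 80 (2020), 332--350.
\bibitem{Ing} A.~E.~Ingham. Some trigonometrical inequalities with applications to the theory of
series. \emph{Math. Z.} 41 (1936), 367--379.
\bibitem{JK} D.~Jerison, C.~E.~Kenig. The inhomogeneous Dirichlet problem in Lipschitz domains.
\emph{J. Funct. Anal.} 130 (1995), 161--219.
\bibitem{LXX} Q.~Lin, H.~Xie, J.~Xu. Lower bounds of the discretization error for piecewise
polynomials. \emph{Math. Comp.} 83 (2014), 1--13.
\bibitem{MPSV} D.~Meidner, J.~Pfefferer, K.~Sch\"urholz, B.~Vexler. $hp$-finite elements for
fractional diffusion. \emph{SIAM J. Numer. Anal.} 56 (2018), 2345--2374. arXiv:1706.04066.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}.
\url{https://dlmf.nist.gov}.
\bibitem{NOS} R.~H.~Nochetto, E.~Ot\'arola, A.~J.~Salgado. A PDE approach to fractional diffusion
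in general domains: a priori error analysis. \emph{Found. Comput. Math.} 15 (2015), 733--791.
\bibitem{Osw} P.~Oswald. \emph{Multilevel Finite Element Approximation}. Teubner, 1994.
\bibitem{SZ} L.~R.~Scott, S.~Zhang. Finite element interpolation of nonsmooth functions satisfying
boundary conditions. \emph{Math. Comp.} 54 (1990), 483--493.
\bibitem{Stahl} H.~Stahl. Best uniform rational approximation of $x^\alpha$ on $[0,1]$.
\emph{Acta Math.} 190 (2003), 241--306.
\bibitem{ST} P.~R.~Stinga, J.~L.~Torrea. Extension problem and Harnack's inequality for some
fractional operators. \emph{Comm. Partial Differential Equations} 35 (2010), 2092--2122.
\end{thebibliography}
\end{document}
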